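# The geometric Hodge star operator for Dini metrics, with applications to the theorems of Gauss and Green

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrison's Star theorem
$$\int_{\star A}\omega=(-1)^{k(n-k)}\int_A\star\omega$$
provides a rough $k$-dimensional domain $A$ in $n$-space with an orthogonal domain $\star A$, which is a limit of polyhedral chains. It is known for smooth metrics and for forms that are at least Lipschitz. In this paper we prove it for every Dini continuous Riemannian metric and for all forms with $\omega$, $d\omega$ and $d\star\omega$ bounded, and likewise at every higher order. The norms we use on chains are the largest possible. The Dini condition is sharp: for a generic metric with any prescribed non-Dini modulus of continuity, a continuous star operator forces every cell of dimension $0<k<n$ to be zero. As an application we obtain a divergence theorem on an arbitrary bounded measurable set, for fields of bounded divergence and curl, in which the flux is a limit of finite sums taken on the frontier.

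## 1. Introduction

In this paper we determine which moduli of continuity of a Riemannian metric $g$ on $\mathbb R^n$, $n\ge2$, guarantee that the Hodge star acts on domains of integration.

Harrison [10] completed the polyhedral $k$-chains in a decreasing sequence of *natural norms* and obtained spaces $\mathcal N_k^r$ of *chainlets*. The dual of $\mathcal N_k^r$ is the space $\mathcal B_k^r$ of forms with coefficients in $W^{r,\infty}$. She defined $\star$ on these spaces for the Euclidean metric and indicated an extension to smooth Riemannian manifolds. The later theory of differential chains [11] uses the same classes of forms. These norms restrict the metric: a bounded star operator on $\mathcal N^r$ requires $g\in W^{r,\infty}$ (see §4).

We use different norms. A form is of *class $E^r$* if it remains bounded under every composition of $d$ and $\star$ in which $d$ occurs at most $r$ times. These forms define *Hodge norms* on polyhedral chains. The elements of the completions $\mathcal H^r_k$ are called *chainlets of class $H^r$*.

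A metric is *Dini* if it has a modulus of continuity $\rho$ with $\int_0^1\rho(t)\,dt/t<\infty$. Hölder moduli satisfy this condition, and $(\log 1/t)^{-\gamma}$ does so exactly when $\gamma>1$. Let $\mathcal F_k$ denote Whitney's flat $k$-chains.

**Theorem 1.1 (Star theorem for Dini metrics).** *Let $g$ be a Dini metric and $r\ge1$. The Hodge norms are norms, the natural maps $\mathcal F_k\to\mathcal H^1_k\to\mathcal H_k^2\to\cdots$ are injective, and the dual of $\mathcal H_k^r$ is the space of $k$-forms of class $E^r$. Passing to the $g$-orthogonal complement at each point extends uniquely to a linear isometry $\star:\mathcal H^r_k\to\mathcal H^r_{n-k}$, and*
$$\int_{\star A}\omega=(-1)^{k(n-k)}\int_A\star\omega$$
*for all $A\in\mathcal H_k^r$ and all $(n-k)$-forms $\omega$ of class $E^r$.*

Thus boundary, star and Laplace operators may be iterated indefinitely on chainlets, even if $g$ is nowhere differentiable.

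There is a gain for the Euclidean metric too. There the spaces $\mathcal H^r_k$ and $\mathcal N^r_k$ have the same direct limit, but for $0<k<n$ the class $E^r$ is strictly larger than $\mathcal B_k^r$. So the star of a cell is a limit of polyhedral chains in a strictly stronger norm than the natural norm of the same order. Theorem 4.4 shows that the norms cannot be enlarged further.

**Theorem 1.2 (Sharpness of the Dini condition).** *Let $\rho$ be a modulus with $\int_0^1\rho(t)\,dt/t=\infty$. There are metrics with modulus $\rho$, arbitrarily close to the Euclidean metric, with the following property. Suppose the flat chains are mapped continuously and linearly into Hausdorff locally convex spaces to which the pointwise star operator extends continuously. Then every flat $k$-chain with $0<k<n$ is mapped to zero.*

Such metrics are in fact generic (Theorem 6.2). Hence the Star theorem holds for all metrics with modulus $\rho$ if and only if $\rho$ is Dini, and no other choice of norms dominated by the flat norm can do better.

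The divergence and curl theorems for chainlets follow from Theorem 1.1 (Corollary 5.1). A further argument shows that the flux can be computed from boundary values alone.

**Theorem 1.3 (Divergence theorem with boundary sums).** *Let $g$ be a Dini metric and $\Omega$ a bounded measurable set. There are finite families of points $p_{ji}$ in the frontier of $\Omega$, vectors $v_{ji}$, and numbers $\varepsilon_j\to0$ such that*
$$\Big|\int_\Omega \operatorname{div}_gF\,d\mathrm{vol}_g-\sum_i g\big(F(p_{ji}),v_{ji}\big)\Big|\le\varepsilon_j\big(\|F\|_\infty+\|\operatorname{div}_gF\|_\infty+\|dF^\flat\|_\infty\big)$$
*for every vector field $F$ for which the right side is finite. Here $F^\flat=g(F,\cdot)$, and such fields have continuous representatives.*

Harrison and Norton [12] allow Hölder forms, but need a bound on the dimension of the frontier; see [4] for recent work in that direction. For divergence-measure fields on general open sets, the normal trace is a functional defined by the divergence identity [18]. Continuous metrics are treated in the setting of functions of bounded variation in [9]. Theorem 1.3 requires a bound on the curl, and in return puts no condition on the frontier. In the Euclidean plane it is essentially the dual form of the approximation theorem of Bers [3].

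Several of our tools are borrowed.

- Differential elements, and the definition of $\star$ through them, are Harrison's [10].
- Lemma 3.1 adapts the classical iteration for elliptic systems with Dini coefficients; compare [15] and, for forms, [17].
- The mollifier of Lemma 3.4 uses finite propagation speed in the manner of Cheeger, Gromov and Taylor [6].
- The cutoff in Theorem 5.2 is due to Ahlfors [1].
- The radial metrics in §6 are of Gilbarg–Serrin type. It is known that they can produce a solution whose gradient is unbounded at a point, and that spherical means detect this [14], [16].

The closest precedent for Theorem 1.2 is the construction by Hartman and Wintner [13] of continuous metrics on surfaces with no nonconstant $C^1$ harmonic function. We need, and prove, the vanishing of all bounded forms with bounded $d\omega$ and $d\star\omega$, in every dimension and intermediate degree and for every non-Dini modulus.

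## 2. Hodge norms on polyhedral chains

### Metrics and mass

A *metric* is a uniformly continuous field of inner products on $\mathbb R^n$ with $\Lambda^{-1}|v|^2\le g_x(v,v)\le\Lambda|v|^2$ for some $\Lambda$. A *modulus* is a continuous concave function $\rho:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. It is nondecreasing and subadditive, and $\rho(t)/t$ is nonincreasing. The metric *has modulus $\rho$* if $|g_x-g_y|\le C\rho(|x-y|)$.

For a Dini modulus put $I(t):=\int_0^t\rho(s)\,ds/s$. Then
$$\rho(t)\le I(t),\qquad\sum_{j\ge0}\rho(\theta^jt)\le C_\theta I(t)\quad(0<\theta<1).$$

We write $\star$ for the pointwise Hodge star of $g$, on multivectors and on forms. It preserves the $g$-mass and the $g$-comass. In degree $k$,
$$(\star\omega)(\star\alpha)=\omega(\alpha),\qquad\star\star=(-1)^{k(n-k)}.\tag{1}$$
Let $\mathcal P_k$ be the space of real polyhedral $k$-chains and $M(P)$ the mass of $P$ with respect to $g$. For a measurable form, $|\omega|_0$ is the essential supremum of its $g$-comass. Derivatives are taken in the sense of distributions.

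### Flat chains

The space $\mathcal F_k$ is the completion of $\mathcal P_k$ in the norm $\inf\{M(B)+M(Q):P=B+\partial Q\}$. A form is *flat* if $\omega$ and $d\omega$ are bounded. We use the following facts from the theory of Whitney and Wolfe ([20, Ch. IX], [8, 4.1.18–19]).

- The dual of $\mathcal F_k$ is the space of flat $k$-forms. The pairing $\int_A\omega$ is the ordinary integral when $A$ is polyhedral and $\omega$ is continuous, and $\int_{\partial A}\omega=\int_Ad\omega$.
- The least constant in $|\int_P\omega|\le C\,M(P)$ is $|\omega|_0$. For variable $g$ this follows from the constant case by subdivision and continuity.
- Every summable $k$-vector field $\xi$ is a flat chain, with $\int_\xi\omega=\int\omega(\xi)\,dx$.

By the Hahn–Banach theorem, the continuous compactly supported fields are dense in $\mathcal F_k$.

### Hodge norms

A *word* $W$ is a finite composition of the operators $d$ and $\star$. Its *order* is the number of letters $d$. Let $\mathcal E_k^r$ be the space of $k$-forms $\omega$ for which $W\omega$ is bounded for every word of order at most $r$. Words are applied one letter at a time, so $\star$ only ever acts on bounded forms. Define
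$$|\omega|_r:=\max\{|W\omega|_0:\ W\text{ has order}\le r\}.$$
For $r\ge1$,
$$|\star\omega|_r=|\omega|_r=\max\{|\omega|_0,\ |d\omega|_{r-1},\ |d\star\omega|_{r-1}\}.\tag{2}$$
In particular $\omega\in\mathcal E^1_k$ if and only if $\omega$ and $\star\omega$ are both flat. This space is stable under multiplication by bounded Lipschitz functions.

For $P\in\mathcal P_k$ put $|P|^{h_0}:=M(P)$, and for $r\ge1$ define the *$r$-Hodge norm*
$$|P|^{h_r}:=\sup\Big\{\int_P\omega:\ \omega\in\mathcal E^r_k,\ |\omega|_r\le1\Big\}.$$
For now this is only a seminorm. For the metrics of §6 it vanishes identically when $0<k<n$. Let $\mathcal H_k^r$ be the Hausdorff completion. The integral and the formula for the norm extend to $\mathcal H^r_k$ by continuity, so a chainlet is determined by its integrals.

The Hodge norms decrease with $r$, and for $r\ge1$ they are dominated by the flat norm. Stokes' theorem and (2) give the following.

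**Proposition 2.1.** *The boundary operator extends to a map $\partial:\mathcal H_k^r\to\mathcal H^{r+1}_{k-1}$ of norm at most one, and $\int_{\partial A}\omega=\int_Ad\omega$ for $\omega\in\mathcal E^{r+1}_{k-1}$.*

### Comparison with the natural norms

Let $g$ be Euclidean and $r\ge1$. Clearly $\mathcal B^r_k\subset\mathcal E^r_k$. By the interior $L^q$ estimates for the system $(d,d\star)$ and induction, a form of class $E^{r+1}$ lies in $W^{r+1,q}$ uniformly on unit balls, for each $q<\infty$. Hence $\mathcal E_k^{r+1}\subset\mathcal B^r_k$. Dually, the natural norms satisfy
$$C^{-1}|P|^{h_{r+1}}\le|P|^{\natural_r}\le C|P|^{h_r},$$
so the two direct limits agree.

To see that $\mathcal B^r_k\ne\mathcal E_k^r$ for $0<k<n$, put $z=x_1+ix_2$ and $u=\operatorname{Re}(z^{r+1})\log|z|$. Then $\Delta u=2(r+1)\operatorname{Re}(z^{r+1})/|z|^2$ lies in $W^{r-1,\infty}_{\rm loc}$. If $\chi$ is a smooth cutoff equal to one near $0$, the form $\chi\,du\wedge dx_3\wedge\dots\wedge dx_{k+1}$ is therefore of class $E^r$. Its derivatives of order $r$ are unbounded.

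## 3. Differential forms and cochains

In §§3–5 the metric is Dini with modulus $\rho$, unless stated otherwise. Constants $C$ may depend on $n$, $g$ and $\rho$.

### Local estimates

Given $p$, choose positively oriented affine coordinates centered at $p$ in which $g_p$ is Euclidean. Their distortion is bounded independently of $p$. Let $B_t$ be the ball of radius $t$ in these coordinates.

Write $\omega_t$ for the mean of $\omega$ on $B_t$ and $[\omega]_t$ for its root mean square there. For $m=0,1$ let $o_m(t)$ be the minimum of $[\omega-q]_t$ over forms $q$ with polynomial coefficients of degree at most $m$. Put $N(t):=[d\omega]_t+[d\star\omega]_t$.

**Lemma 3.1.** *There is $\theta\in(0,1/2]$ with the following properties. Let $t\le1$ and $t_j=\theta^jt$, and let $\omega,d\omega,d\star\omega\in L^2(B_t)$.*

(a) *$[\omega]_{t_j}\le C\big([\omega]_t+\sum_{i<j}t_iN(t_i)\big)$ for all $j$.*

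(b) *If $N(s)\le N$ for all $s\le t$, then $\omega(p):=\lim_{s\to0}\omega_s$ exists, and*
$$|\omega(p)-\omega_t|\le C\big(o_0(t)+tN+I(t)[\omega]_t\big).$$

(c) *The forms on $\mathbb R^n$ with $|\omega|_1\le1$ have continuous representatives, and these are uniformly equicontinuous.*

(d) *If $|\omega|_1\le1$ and $\omega(p)=0$, then $|\omega(x)|\le C|x-p|\log(1/|x-p|)$ for $|x-p|\le1/2$.*

*Proof.* Let $\star_0$, $\delta_0$ and $\Delta_0=d\delta_0+\delta_0d$ be the Euclidean operators. Write $\star\omega=\star_0(\omega+E\omega)$, where $|E|\le C\rho(t)$ on $B_t$. Put $f:=\delta_0(\omega+E\omega)=\pm\star_0d\star\omega$. In $B_t$,
$$\Delta_0\omega=\delta_0d\omega+df-d\delta_0(E\omega).$$
Extend $d\omega$, $f$ and $E\omega$ by zero outside $B_t$. Let $G$ be convolution with the fundamental solution of $\Delta_0$, and set
$$w:=\delta_0G(d\omega)+dGf-d\delta_0G(E\omega).$$
Then $\omega-w$ has harmonic coefficients in $B_t$. The kernel of $\nabla G$ has $L^1$ norm $O(t)$ on $B_{2t}$, and $\nabla^2G$ is bounded on $L^2$. Hence
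$$[w]_t\le C\epsilon(t),\qquad\epsilon(t):=tN(t)+\rho(t)[\omega]_t.$$

Let $q$ realize $o_m(t)$. The Taylor expansion of degree $m$ of the harmonic form $\omega-w-q$ gives
$$o_m(\theta t)\le C_0\theta^{m+1}o_m(t)+C\theta^{-n/2}\epsilon(t),$$
where $C_0$ depends only on $n$. Fix $\theta\le 1/2$ with $C_0\theta\le1/2$. Then
$$o_m(\theta t)\le\tfrac12\theta^mo_m(t)+C\epsilon(t),\qquad|\omega_{\theta t}-\omega_t|\le\theta^{-n/2}o_0(t),\tag{3}$$
the second inequality being Cauchy–Schwarz. The same holds at every smaller radius.

(a) The number $y_j:=|\omega_{t_j}|+2\theta^{-n/2}o_0(t_j)$ is comparable to $[\omega]_{t_j}$. By (3),
$$y_{j+1}\le(1+C\rho(t_j))\,y_j+Ct_jN(t_j).$$
The product of the factors $1+C\rho(t_j)$ is bounded because $\rho$ is Dini.

(b) By (a), $[\omega]_{t_j}\le C([\omega]_t+tN)$. Summing (3) with $m=0$ gives
$$\sum_jo_0(t_j)\le C\big(o_0(t)+tN+I(t)[\omega]_t\big).$$
Since $|\omega_s-\omega_{t_j}|\le\theta^{-n/2}o_0(t_j)$ for $t_{j+1}\le s\le t_j$, the claim follows.

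(c) Here $\epsilon(t)\le C(t+\rho(t))$. So (3) shows that $o_0(t)\to0$ as $t\to0$, uniformly in $p$ and $\omega$. By (b), $[\omega-\omega(p)]_t\to0$ uniformly as well. The balls of radius $C|p-p'|$ about two points $p,p'$ share a fixed fraction of their volumes. Hence $|\omega(p)-\omega(p')|\to0$ uniformly as $|p-p'|\to0$. At Lebesgue points, $\omega(p)$ is the original value of the form.

(d) Fix $t$ so small that the coefficient $CI(t)$ in (b) is at most $1/2$. We have $\omega(p)=0$ and $[\omega]_{t_j}\le|\omega_{t_j}|+o_0(t_j)$. So (b), applied at radius $t_j$, yields $[\omega]_{t_j}\le C(o_0(t_j)+t_j)$.

Let $L_j$ be the gradient of the best affine approximation to $\omega$ on $B_{t_j}$, and let $e_j:=o_1(t_j)/t_j$. Then $o_0(t_j)\le t_j(e_j+|L_j|)$. Comparing two consecutive approximations on $B_{t_{j+1}}$ gives $|L_{j+1}-L_j|\le C_1e_j$, with $C_1\ge1$. By (3) with $m=1$,
$$e_{j+1}\le\tfrac12e_j+C+C\rho(t_j)(e_j+|L_j|).$$
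Thus $z_j:=|L_j|+2C_1e_j$ satisfies $z_0\le C$ and $z_{j+1}\le(1+C\rho(t_j))z_j+C$. It follows that $z_j\le C(j+1)$, and so $[\omega]_s\le Cs\log(2/s)$ for $s\le1$.

For $x$ near $p$, apply (a) at $x$ with radius $|x-p|$. That ball lies in the ball of radius $C|x-p|$ about $p$, and the estimate follows. For the remaining $x$ it follows from boundedness. ∎

From now on, forms of class $E^1$ are taken to be continuous.

### Characterization of cochains

**Lemma 3.2 (Bounded convergence).** *Let $r\ge1$ and $|\omega_i|_r\le1$, and suppose $\omega_i\to\omega$ as distributions. Then $|\omega|_r\le1$, the convergence is locally uniform, and $\int_A\omega_i\to\int_A\omega$ for every $A\in\mathcal H_k^r$.*

*Proof.* For bounded sequences in $L^\infty$, distributional and weak-$*$ convergence agree. The operator $d$ preserves the first and $\star$ preserves the second. So $W\omega_i\to W\omega$ weak-$*$ for all words of order at most $r$, and $|\omega|_r\le1$. By Lemma 3.1(c) the convergence is locally uniform. This gives the last claim for polyhedral $A$, and the general case follows by density. ∎

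**Theorem 3.3 (Isomorphism theorem).** *For $r\ge1$, integration is an isometric isomorphism $\mathcal E^r_k\to(\mathcal H_k^r)'$.*

*Proof.* A continuous form is determined by its integrals over cells. So the unit ball $U$ of $\mathcal E^r_k$ embeds in the algebraic dual of $\mathcal P_k$. It is convex and symmetric. By Lemma 3.1(c), Lemma 3.2 and the Arzelà–Ascoli theorem, it is compact for pointwise convergence on $\mathcal P_k$. Therefore $U$ equals its bipolar, which is the set of linear functionals bounded by $|\cdot|^{h_r}$. ∎

### A mollifier adapted to the metric

Smooth forms need not be of class $E^1$, since $\star$ destroys their smoothness. We must therefore construct enough forms of class $E^r$.

**Lemma 3.4.** *There are linear operators $S_t$, $0<t\le1$, on bounded forms, preserving degree, such that:*

(i) *$S_t\star=\star S_t$, and $dS_t\omega=S_td\omega$ for flat $\omega$;*

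(ii) *$S_t\omega\to\omega$ in $L^2_{\rm loc}$ as $t\to0$;*

(iii) *$S_t\omega$ is of class $E^r$ for every $r$, and $|S_t\omega|_0\le C|\omega|_0$.*

*Consequently $|S_t\omega|_r\le C|\omega|_r$ for $\omega\in\mathcal E_k^r$.*

*Proof.* Consider the complex Hilbert space of $L^2$ forms of all degrees, with the inner product of $g$. Give $d$ its maximal domain. Smooth compactly supported forms are a core, so the adjoint of $d$ is $\delta=\pm\star d\star$ with its maximal domain.

We use the standard properties of a Hilbert complex [5], applied to rough metrics in [19] and [2]. The operator $D=d+\delta$ is self-adjoint, $\|Du\|^2=\|du\|^2+\|\delta u\|^2$, and bounded Borel functions of $D^2=d\delta+\delta d$ preserve degree and commute with $d$. They also commute with $\star$, because $D^2$ does.

*Finite propagation.* A bounded Lipschitz function $f$ preserves the domain of $D$, and $[D,f]$ is a pointwise operator of norm $|df|_g$. Let $\psi$ be bounded and Lipschitz. Differentiating $\|e^\psi e^{isD}u\|^2$ in $s$ gives
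$$\|e^\psi e^{isD}u\|\le\exp\big(\sqrt\Lambda\,|s|\operatorname{Lip}\psi\big)\|e^\psi u\|,$$
first on the domain of $D$ and then for all $u$ by density. Take $\psi=\lambda\min\{\operatorname{dist}(\cdot,\operatorname{spt}u),R\}$ with $R>\sqrt\Lambda|s|$, and let $\lambda\to\infty$. We find that $e^{isD}u$ is supported within distance $\sqrt\Lambda|s|$ of $\operatorname{spt}u$.

*Definition of $S_t$.* Choose a real even Schwartz function $\varphi$ with $\varphi(0)=1$ whose Fourier transform is supported in $[-1,1]$. Set $S_t:=\varphi(tD)$. This is a function of $D^2$. By Fourier inversion it enlarges supports by at most $\sqrt\Lambda\,t$. We may therefore define $S_t\omega$ on any ball, for bounded $\omega$, by first cutting $\omega$ off far from that ball. Properties (i) and (ii) follow from the corresponding ones in $L^2$.

*Proof of (iii).* If $W$ has order $m$, then $\|WS_tu\|\le\||D|^mS_tu\|\le C_mt^{-m}\|u\|$. Suppose $|\omega|_0\le1$ and put $\eta_W:=t^mWS_t\omega$. Cutting $\omega$ off outside a ball of radius $Ct$ shows that $[\eta_W]_t\le C_W$ about every point. So the statement
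$$[\eta_W]_{t_j}\le C_W\,\theta^{-\sigma j}\quad\text{for all }W\text{ and }j$$
holds for $\sigma=n+\frac12$, with constants independent of $t$ and of the center.

The forms $t\,d\eta_W$ and $t\,d\star\eta_W$ belong to the same family. Hence, if the statement holds for $\sigma$, Lemma 3.1(a) gives
$$[\eta_W]_{t_j}\le C_W'\Big(1+\sum_{i<j}\theta^{(1-\sigma)i}\Big).$$
When $\sigma>1$ this is the statement for $\sigma-1$. After $n$ steps we reach $\sigma=\frac12$, where the sum is bounded. Thus $|\eta_W|\le C_W$ almost everywhere for every word, including the empty one. ∎

**Theorem 3.5 (Embedding theorem).** *The maps $\mathcal F_k\to\mathcal H^1_k$ and $\mathcal H_k^r\to\mathcal H^{r+1}_k$, $r\ge1$, are injective. In particular each $|\cdot|^{h_r}$ is a norm on $\mathcal P_k$.*

*Proof.* Suppose $A\in\mathcal F_k$ is mapped to zero, and let $\omega$ be flat. Then $\int_AS_t\omega=0$. The forms $S_t\omega$ and $dS_t\omega$ are uniformly bounded. Also $\int_\xi S_t\omega\to\int_\xi\omega$ for continuous compactly supported fields $\xi$, and these are dense in $\mathcal F_k$. So $\int_A\omega=0$, and $A=0$.

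Suppose $A\in\mathcal H^r_k$ is mapped to zero, and let $\omega\in\mathcal E^r_k$. Again $\int_AS_t\omega=0$. Lemmas 3.4 and 3.2 give $\int_A\omega=0$, so $A=0$. ∎

## 4. The geometric star operator

### Differential $k$-elements

Let $\alpha$ be a simple $k$-vector and $p$ a point. Following [10], let $Q_\ell$ be a cube of edge $2^{-\ell}$, centered at $p$, parallel to $\alpha$, and weighted so that its $k$-vector is $\alpha$. By Lemma 3.1(c), $\int_{Q_\ell}\omega\to\omega(p)(\alpha)$ uniformly for $|\omega|_1\le1$. So $Q_\ell$ converges in $\mathcal H^1_k$ to a chainlet $\alpha_p$ with
$$\int_{\alpha_p}\omega=\omega(p)(\alpha).$$
This formula shows that $\alpha\mapsto\alpha_p$ extends linearly to all $k$-vectors. Finite sums of these *differential elements* are called *elementary chains*.

**Proposition 4.1.** *Elementary chains are dense in $\mathcal H_k^r$ for $r\ge1$. An elementary chain $\sum(\alpha_i)_{p_i}$ with distinct points $p_i$ is zero only if all the $\alpha_i$ are zero.*

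*Proof.* Subdivide a cell into small cells with $k$-vectors $\alpha_i$, and choose a point $p_i$ in each. By Lemma 3.1(c) the Riemann sums $\sum\omega(p_i)(\alpha_i)$ converge to the integral, uniformly for $|\omega|_1\le1$. This proves density.

For the second claim we may take $r=1$, by Theorem 3.5. It suffices to show that forms of class $E^1$ supported in a given neighborhood of $p$ take all values at $p$. This is clear for $k=0$.

For $k\ge1$ let $c$ be a constant $k$-form. Let $\pi c$ be its $g$-orthogonal projection in $L^2(B_t)$ onto the closure of $\{d\phi:\phi\in C_c^\infty(B_t)\}$. Then $\eta:=c-\pi c$ satisfies $d\eta=0$ and $d\star\eta=0$ in $B_t$. Since $\star_0c$ is closed,
$$\|\pi c\|^2=\int_{B_t}\pi c\wedge(\star-\star_0)c,$$
so $[\eta-c]_t\le C\rho(t)|c|$. By Lemma 3.1(a) and (b), $\eta$ is locally bounded in $B_t$ and $|\eta(p)-c|\le CI(t)|c|$. Multiply $\eta$ by a cutoff and let $t\to0$. The attainable values form a dense linear subspace of the $k$-covectors, hence the whole space. ∎

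### Geometric Hodge star

Define $\star(\alpha_p):=(\star\alpha)_p$, using the inner product $g_p$, and extend linearly to elementary chains.

**Theorem 4.2 (Star theorem).** *For $r\ge1$ this operator extends uniquely to an isometry $\star:\mathcal H_k^r\to\mathcal H^r_{n-k}$. It satisfies $\star\star=(-1)^{k(n-k)}$ and*
$$\int_{\star A}\omega=(-1)^{k(n-k)}\int_A\star\omega\qquad(A\in\mathcal H^r_k,\ \omega\in\mathcal E^r_{n-k}).$$
*On summable $k$-vector fields it agrees with the pointwise star.*

*Proof.* For elementary chains both identities follow from (1). By (2), the star maps the unit ball of $\mathcal E^r_{n-k}$ onto that of $\mathcal E_k^r$. Taking suprema gives $|\star A|^{h_r}=|A|^{h_r}$ for elementary $A$. Proposition 4.1 provides the unique extension, and the identities pass to the limit. For a summable field, the chainlet star and the pointwise star have the same integrals by (1), so they are equal. ∎

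Theorems 3.3, 3.5 and 4.2 together prove Theorem 1.1.

### Coboundary and Laplace operators

On $(k+1)$-forms, $\delta=(-1)^{nk+1}\star d\star$. On $k$-chainlets define
$$\diamondsuit:=(-1)^{nk+1}\star^{-1}\partial\,\star^{-1},\qquad\Delta:=\partial\diamondsuit+\diamondsuit\partial.$$
By Proposition 2.1 and Theorem 4.2, the operators $\diamondsuit:\mathcal H^r_k\to\mathcal H_{k+1}^{r+1}$ and $\Delta:\mathcal H^r_k\to\mathcal H_k^{r+2}$ are bounded for $r\ge1$. Moreover
$$\int_{\diamondsuit A}\omega=\int_A\delta\omega,\qquad\int_{\Delta A}\omega=\int_A(d\delta+\delta d)\omega$$
for forms of class $E^{r+1}$ and $E^{r+2}$ respectively.

### Maximality of the Hodge norms

Let $g$ be any metric, Dini or not. A *star structure* for $g$ consists of Hausdorff locally convex spaces $V_0,\dots,V_n$ and continuous linear maps
$$\iota:\mathcal F_k\to V_k,\qquad\star:V_k\to V_{n-k},$$
such that $\star\iota(\xi)=\iota(\star\xi)$ for all continuous compactly supported $k$-vector fields $\xi$. This is the precise hypothesis of Theorem 1.2. The spaces $\mathcal H^r_k$ form a star structure for a Dini metric, and the spaces $\mathcal N_k^r$ form one for the Euclidean metric.

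**Proposition 4.3.** *Let $X$ be a continuous linear functional on $V_k$, and let $\omega$ be the flat form that represents $X\iota$. Then $\pm\star\omega$ represents $X\star\iota$. In particular $\omega\in\mathcal E^1_k$.*

*Proof.* Some flat form $\eta$ represents $X\star\iota$. For all continuous compactly supported $\xi$,
$$\int\eta(\xi)\,dx=X\iota(\star\xi)=\int\omega(\star\xi)\,dx=\pm\int(\star\omega)(\xi)\,dx.$$
So $\star\omega=\pm\eta$ is flat. ∎

For instance, if the spaces $\mathcal N^r_k$ form a star structure for $g$, then $\star$ preserves forms with $W^{r,\infty}$ coefficients. Applying it to $1$ and to the $dx_i$ shows that $\sqrt{\det g}$ and $\sqrt{\det g}\,g^{ij}$ lie in $W^{r,\infty}$. Hence so does $g$.

**Theorem 4.4 (Maximality).** *Let $\|\cdot\|_r$, $r\ge0$, be seminorms on polyhedral chains with $\|P\|_r\le M(P)$ and $\|\partial P\|_{r+1}\le\|P\|_r$. Suppose that for each $r\ge1$ the completions, with the natural maps $\iota$, form a star structure in which $\star$ is an isometry. Then $\|P\|_r\le|P|^{h_r}$ for all $P$ and $r$.*

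*Proof.* For $r\ge1$ the seminorm $\|\cdot\|_r$ is dominated by the flat norm. So by Hahn–Banach it suffices to prove the following claim: if a flat form $\omega$ represents a functional $X$ bounded by $\|\cdot\|_r$, then $|\omega|_r\le1$.

The mass bound gives $|\omega|_0\le1$, which settles $r=0$. For $r\ge1$, the functionals $X\partial$ and $X\star\partial$ are bounded by $\|\cdot\|_{r-1}$. By Proposition 4.3 they are represented by $d\omega$ and $\pm d\star\omega$. The claim follows by induction and (2). ∎

## 5. The theorems of Green and Gauss

### Curl and divergence over a chainlet

**Corollary 5.1 (Curl and divergence theorems).** *Let $A\in\mathcal H_k^r$ with $r\ge1$. For $\eta\in\mathcal E^{r+1}_{k-1}$ and $\omega\in\mathcal E^{r+1}_{n-k+1}$,*
$$\int_{\partial A}\eta=\int_{\star A}\star d\eta,\qquad\int_{\star\partial A}\omega=(-1)^{(k-1)(n-k+1)}\int_Ad\star\omega.$$
*If $A$ is a flat chain, the second formula holds for all $\omega$ of class $E^1$.*

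*Proof.* Combine Proposition 2.1 with Theorem 4.2. If $A$ is flat, then $\partial A\in\mathcal F_{k-1}\subset\mathcal H^1_{k-1}$, and Stokes' theorem applies to the flat form $\star\omega$. ∎

### Flux as a limit of boundary sums

A chainlet $A\in\mathcal H^1_k$ is *supported in* a closed set $K$ if $\int_A\omega=0$ for every $\omega\in\mathcal E^1_k$ that vanishes on a neighborhood of $K$.

**Theorem 5.2 (Localization).** *If $A\in\mathcal H^1_k$ is supported in $K$, then $A$ is a limit in $\mathcal H_k^1$ of elementary chains whose points lie in $K$.*

*Proof.* We may assume $K\neq\emptyset$. By Theorem 3.3 and Hahn–Banach, it suffices to show that $\int_A\omega=0$ whenever $\omega\in\mathcal E^1_k$ vanishes on $K$.

Let $s(x)=\operatorname{dist}(x,K)$. For $m\ge1$ define the Ahlfors cutoff
$$\chi_m:=\min\big\{1,(\log\log(1/s)-m)_+\big\}\quad\text{where }0<s<1/e.$$
Set $\chi_m=1$ on $K$ and $\chi_m=0$ where $s\ge1/e$. This function is Lipschitz and equals one near $K$. Where its gradient is nonzero, $|\nabla\chi_m|\le1/(s\log(1/s))$.

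By Lemma 3.1(d), $|\omega|\le C|\omega|_1\,s\log(1/s)$ on the support of $\chi_m$. Hence the forms $\chi_m\omega$ are bounded in $\mathcal E^1_k$ and tend uniformly to zero. By Lemma 3.2,
$$\int_A\omega=\int_A\chi_m\omega\to0.\qquad∎$$

*Proof of Theorem 1.3.* The set $\Omega$ is a flat $n$-chain. Put $A:=(-1)^{n-1}\star\partial\Omega\in\mathcal H_1^1$. By Corollary 5.1, $\int_A\omega=\int_\Omega d\star\omega$ for all $\omega\in\mathcal E^1_1$.

Suppose $\omega$ vanishes near the frontier of $\Omega$. Since $1_\Omega$ is locally constant off the frontier, the compactly supported form $1_\Omega\star\omega$ has exterior derivative $1_\Omega\,d\star\omega$. The integral of this derivative is zero. So $A$ is supported in the frontier.

By Theorem 5.2, $A$ is the limit in $\mathcal H^1_1$ of elementary chains $\sum_i(v_{ji})_{p_{ji}}$ with points in the frontier. Evaluate on $\omega=F^\flat$, for which $d\star\omega=\operatorname{div}_gF\,d\mathrm{vol}_g$. ∎

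## 6. Metrics that are not Dini

### A radial perturbation

Write $t=|x|$, and let $e$ be the Euclidean metric. For a function $b(t)$ put
$$h_b:=(b^2-2b)\,dt\otimes dt.$$
The metric $e+h_b$ shortens radial vectors by the factor $1-b$.

**Lemma 6.1.** *Let $0<k<n$, $0<R\le\varepsilon\le1/2$ and $B=\{|x|<R\}$. Let $b$ be continuous, with compact support in $(0,\varepsilon R)$, and suppose*
$$0\le b\le\varepsilon,\qquad\int_0^R b(t)\,\frac{dt}t\ge\frac1\varepsilon.$$
*Let $g$ be a metric with $|g-e-h_b|\le K|x|$ on $B$. If a $k$-form satisfies $|\omega|,|d\omega|,|d\star\omega|\le K$ on $B$, then its mean over $B$ has norm at most $C\varepsilon$, where $C=C(n,K,\Lambda)$.*

*Proof.* Split each form into its radial part $\omega_{\rm rad}=dt\wedge i_{\partial_t}\omega$ and its tangential part $\omega_{\rm tan}=\omega-\omega_{\rm rad}$. Define $\tilde\omega$ by $\star\omega=\star_0\tilde\omega$, and put $a=1-b$. Then
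$$\tilde\omega=a^{-1}\omega_{\rm rad}+a\,\omega_{\rm tan}+O(t).\tag{4}$$
Fix a constant $k$-form $\alpha$ of unit length. Let $u,v,\tilde u,w$ be the means over the sphere of radius $t$ of
$$\langle\omega,\alpha_{\rm tan}\rangle,\quad\langle\omega,\alpha_{\rm rad}\rangle,\quad\langle\tilde\omega,\alpha_{\rm tan}\rangle,\quad\langle\tilde\omega,\alpha_{\rm rad}\rangle.$$
These are bounded functions of $t$. By (4), $\tilde u=au+O(t)$ and $v=aw+O(t)$.

Let $X=t\partial_t$, $\beta=i_X\alpha$ and $\gamma=i_X\star_0\alpha$. For $f\in C_c^\infty(0,R)$,
$$d(f\beta)=tf'\alpha_{\rm rad}+kf\alpha,\qquad d(f\gamma)=\star_0\big(tf'\alpha_{\rm tan}+(n-k)f\alpha\big).$$
Integrate $\omega\wedge d(f\gamma)$ and $d(f\beta)\wedge\star\omega$ by parts, and use $|\beta|,|\gamma|\le t$. In the sense of distributions on $(0,R)$ we get
$$(t^nu)'=(n-k)t^{n-1}(u+v)+O(t^n),\qquad(t^nw)'=kt^{n-1}(\tilde u+w)+O(t^n).$$
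So $u$ and $w$ are locally Lipschitz, and
$$tu'=-ku+(n-k)aw+O(t),\qquad tw'=kau-(n-k)w+O(t).$$

Put $S:=u+w$, $T:=ku-(n-k)w$ and $\kappa:=2k(n-k)/n>0$. The system becomes
$$tT'=-nT+k(n-k)\,b\,(u-w)+O(t),$$
$$tS'=-\kappa bS-\tfrac{2k-n}{n}\,bT+O(t).$$
The first equation gives $(t^nT)'=O(\varepsilon t^{n-1})$. As $T$ is bounded, $T=O(\varepsilon)$.

Let $\Phi(t):=\exp\big(\kappa\int_0^tb(s)\,ds/s\big)$. The second equation gives $(\Phi S)'=O(\varepsilon\Phi'+\Phi)$. The function $S$ is bounded, and $\Phi$ is nondecreasing and equals one near $0$. Integrating from $0$ therefore yields
$$|S(t)|\le C\big(\Phi(t)^{-1}+\varepsilon+t\big).$$
For $t\ge\varepsilon R$ we have $\Phi(t)\ge \exp(\kappa/\varepsilon)$, so $S(t)=O(\varepsilon)$. For these $t$, the spherical mean of $\langle\omega,\alpha\rangle$ is $u+v=S+O(\varepsilon)=O(\varepsilon)$. The remaining radii account for a fraction $\varepsilon^n$ of the volume of $B$. Since $\alpha$ was arbitrary, the lemma follows. ∎

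### Generic metrics

Fix a modulus $\rho$ that is not Dini. Complete the bounded Lipschitz fields of symmetric matrices in the norm
$$\|h\|_\rho:=\sup|h|+\sup_{x\ne y}\frac{|h(x)-h(y)|}{\rho(|x-y|)}.$$
Let $\mathcal G_\rho$ be the open subset of uniformly positive definite fields. It is a Baire space of metrics with modulus $\rho$, and it contains $e$.

**Theorem 6.2.** *For all $g$ in a residual subset of $\mathcal G_\rho$, we have $\mathcal E^1_k=0$ for every $0<k<n$.*

*Proof.* Fix $0<k<n$ and a smooth compactly supported $k$-vector field $\xi$. Let $Z(\xi)$ be the set of $g\in\mathcal G_\rho$ for which some $k$-form satisfies, in Euclidean norms,
$$|\omega|,\ |d\omega|,\ |d\star_g\omega|\le1,\qquad\int\omega(\xi)\,dx\ge1.\tag{5}$$

This set is closed. Indeed, let $g_i\to g$ with corresponding forms $\omega_i$. A subsequence converges weak-$*$ to some $\omega$. Since $g_i\to g$ uniformly, $\star_{g_i}\omega_i\to\star_g\omega$ weak-$*$, and (5) passes to the limit.

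We show that $Z(\xi)$ has empty interior. It suffices to approximate each Lipschitz $g^0\in\mathcal G_\rho$ by metrics outside $Z(\xi)$. Let $\varepsilon>0$ be small. The constants below may depend on $g^0$, $\xi$ and $\rho$, but not on $\varepsilon$.

By Vitali's covering theorem, there are finitely many disjoint closed ellipsoids $B_i$ that cover $\operatorname{spt}\xi$ up to measure $\varepsilon$. Here $B_i$ is a ball for the constant metric $g^0_{p_i}$, with center $p_i\in\operatorname{spt}\xi$ and radius $R_i\le\varepsilon$. On $B_i$ use affine coordinates centered at $p_i$ in which $g^0_{p_i}=e$, and put
$$b_i(t):=\varepsilon\min\big\{(\rho(t)-\rho(s_i))_+,\ (\rho(\varepsilon R_i/2)-\rho(t))_+\big\}.$$
For $s_i>0$ this is a Lipschitz function with compact support in $(0,\varepsilon R_i)$, and $b_i\le\varepsilon$. As $s_i\downarrow0$ it increases to a function that equals $\varepsilon\rho(t)$ near $0$. Since $\rho$ is not Dini, we can fix $s_i$ so that $\int b_i\,dt/t\ge1/\varepsilon$.

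We have $b_i(t)\le\varepsilon\rho(t)$ and $|b_i(t)-b_i(t')|\le\varepsilon\rho(|t-t'|)$. So for $0<|x|\le|y|$,
$$|h_{b_i}(x)-h_{b_i}(y)|\le C\varepsilon\rho(|x-y|)+C\varepsilon\rho(|x|)\min\Big\{1,\frac{|x-y|}{|x|}\Big\}\le C\varepsilon\rho(|x-y|),$$
where the last step uses the concavity of $\rho$. The fields $h_{b_i}$ are Lipschitz and have disjoint supports. Hence $g:=g^0+\sum h_{b_i}$ lies in $\mathcal G_\rho$, and $\|g-g^0\|_\rho\le C\varepsilon$.

Let $\omega$ satisfy the first three inequalities of (5) for this $g$. Since $g^0$ is Lipschitz, Lemma 6.1 applies on each $B_i$ with a uniform $K$. So the mean of $\omega$ on $B_i$ is $O(\varepsilon)$. The oscillation of $\xi$ on $B_i$ is also $O(\varepsilon)$. Summing over $i$ and adding the uncovered set gives $|\int\omega(\xi)\,dx|\le C\varepsilon$. Thus $g\notin Z(\xi)$ for small $\varepsilon$.

Finally, for each $k$ let $\xi$ range over a countable family that is dense in $L^1$. If $\mathcal E_k^1\ne0$ for some $g$, then $g$ lies in one of the corresponding sets $Z(\xi)$. Their union is meager. ∎

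*Proof of Theorem 1.2.* Take $g$ from the residual set of Theorem 6.2, as close to $e$ as desired. Consider any star structure for $g$, and let $0<k<n$. By Proposition 4.3, $X\iota=0$ for every continuous linear functional $X$ on $V_k$. These functionals separate points, so $\iota=0$ on $\mathcal F_k$. ∎

**Corollary 6.3.** *For the metrics of Theorem 6.2, every locally Lipschitz function $u$ on an open set, with locally bounded Laplace–Beltrami derivative $\Delta_gu$, is locally constant.*

*Proof.* For each smooth cutoff $\chi$ compactly supported in the open set, $\chi\,du\in\mathcal E^1_1=0$. ∎
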